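\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Bkg}{\mathbf{Bkg}}
\newcommand{\Grp}{\mathbf{Grp}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\xb}{{\boldsymbol{x}}}
\newcommand{\pb}{{\boldsymbol{p}}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\rce}{rce}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Massless fields of helicity greater than one\\ admit no locally covariant extension}
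\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We ask whether massless fields of higher helicity can be defined on all globally hyperbolic spacetimes if arbitrary curvature couplings and arbitrary further fields are allowed. We show that they cannot: no causal locally covariant quantum field theory obeying the time-slice axiom contains a free massless field of helicity $s>1$ on Minkowski, de Sitter or any other Robertson--Walker spacetime. No stress-energy tensor, no field equation on other spacetimes and no continuity in the metric is assumed. The obstruction is a general property of Gauss laws. Up to terms localised along the boundary of the surface, the flux of a closed form-valued field is unchanged by relative Cauchy evolution, and therefore by every continuous symmetry of the background. The same property prevents interacting field strengths with a Bianchi identity from creating massless particles of helicity $s>1$, and shows that electromagnetic duality cannot be coupled to a background gauge field.
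\end{abstract}

\section{Introduction}

The free fields of spin at most one have been formulated on all globally hyperbolic spacetimes in the framework of locally covariant quantum field theory \cite{BFV03}; see \cite{San10,Zah14} for the Dirac field and \cite{FL16} for the Maxwell field. Linearised gravity and the massless Rarita--Schwinger field have also been treated \cite{FH13,HS13}, but only on backgrounds that solve the Einstein equations. It is natural to ask, as Hack and Makedonski do in \cite{HM13}, whether fields of higher spin can be defined on arbitrary backgrounds at all. For massless fields, this is a test case of a more basic question: does every well-behaved local net on Minkowski space arise from a locally covariant theory?

A negative answer has long been expected, but the known obstructions all make assumptions about the extension. Buchdahl \cite{Buc58} and Aragone and Deser \cite{AD79} found inconsistencies in particular field equations and actions. The no-go theorem of \cite{HM13} covers a large class of first-order equations for a vector-spinor of spin $3/2$. The Weinberg--Witten theorem \cite{WW80} requires a covariant stress-energy tensor, and Porrati's extension of it \cite{Por08} requires gravitational scattering amplitudes. The work closest to ours is that of Benedetti, Casini and Mag\'an \cite{BCM22b}. They showed that generalised symmetries cannot be charged under a continuous symmetry that has a Noether current, and rederived the Weinberg--Witten theorem from this. A locally covariant theory, however, need not have field equations, a scattering matrix or Noether currents. For example, infinitely many copies of a free scalar field form such a theory, although the sum of their stress-energy tensors has infinite vacuum fluctuations.

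The aim of this paper is to settle the massless problem without any assumption of this kind. We prove that a causal locally covariant theory obeying the time-slice axiom cannot contain a free massless field of helicity $s>1$, whatever else it contains (Theorem~\ref{thm:free}). This holds on every Robertson--Walker spacetime, including those on which there is no notion of particle momentum. In particular, the local net of the free graviton is not even a subnet of the Minkowski net of such a theory (Corollary~\ref{cor:net}). On Minkowski space we also allow interactions, keeping only the Bianchi identity (Theorem~\ref{thm:int}). If the field is charged under a symmetry that can be coupled to a background gauge field, then $s=1$ is excluded as well. These are exactly the two bounds of Weinberg and Witten.

Our starting point is an observation of Fewster and Lang \cite[\S5.4]{FL16}: the Maxwell field smeared with a closed test form is fixed by every relative Cauchy evolution. They used it to show that their universal Maxwell theory is not dynamically local. We prove a version for any closed field in any theory, and for surfaces with boundary. The flux is then fixed modulo observables localised in arbitrarily small regions along the boundary. We also show that every small symmetry transformation agrees locally with a relative Cauchy evolution. Fluxes are therefore neutral under all continuous symmetries of the background, modulo boundary terms (Theorem~\ref{thm:neutral}). The fluxes of a field of helicity $s$ carry spin $s-1$, and the commutator of two linked fluxes shows that they are not boundary terms.

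The idea that charged fluxes lie behind the Weinberg--Witten theorem is due to \cite{BCM22b}. What is new here is that the time-slice axiom alone forces their neutrality. Commutators of linked fluxes go back to Roberts \cite{Rob78}; see \cite{BCRV19} for the general theory and \cite{BCM22a,HHJM23} for the fluxes of the graviton. Deformations of the background were used by Fewster \cite{Few18} for a related purpose, namely to show that internal symmetries do not mix with Lorentz transformations.

Section~\ref{sec:lc} fixes the framework and establishes two local properties of the relative Cauchy evolution. Section~\ref{sec:prelim} collects the facts on differential forms and massless fields that we need. The neutrality of fluxes is proved in Section~\ref{sec:flux} and applied in Section~\ref{sec:nogo}. In Section~\ref{sec:disc} we discuss sharpness and the r\^ole of the hypotheses.

\section{Local covariance and relative Cauchy evolution}\label{sec:lc}

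\subsection{Backgrounds and theories}

Let $\Loc$ be the category of connected, oriented and time-oriented globally hyperbolic spacetimes of signature $(+,-,-,-)$. Its morphisms are the isometric embeddings that preserve both orientations and have causally convex image. To accommodate spinors and charged fields, we use a larger category $\Bkg$ of \emph{backgrounds}.

An object $\Mb$ of $\Bkg$ is a spacetime $(M,g)$ of $\Loc$ together with a spin structure and a real one-form $a$. The spin structure is regarded as a double cover of the bundle of all oriented frames, so that it does not refer to the metric. A morphism $\Mb\to\Mb'$ consists of a $\Loc$-morphism $\Phi$, a lift of $\Phi$ to the spin structures, and a function $\lambda\in C^\infty(M;\RR)$ with $\Phi^*a'=a+d\lambda$. Under composition the functions combine to $\lambda+\Phi^*\lambda'$. Every functor on $\Loc$, or on spin spacetimes, gives a functor on $\Bkg$ that ignores the extra data. Our results therefore apply to those functors too.

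A \emph{region} is a nonempty, connected, causally convex open subset. It is a background in its own right, and its inclusion is a morphism with $\lambda=0$. A morphism is \emph{Cauchy} if its image contains a Cauchy surface. A functor obeys the \emph{time-slice axiom} if it sends Cauchy morphisms to isomorphisms.

A \emph{locally covariant quantum field theory} (LCQFT) is a functor $\Ac$ from $\Bkg$ to the nonzero unital $*$-algebras and injective unital $*$-homomorphisms. We write $\Ac(\Mb;O)$ for the image in $\Ac(\Mb)$ of the algebra of a region $O$. Exchanging the sheets of the spin structure defines a $\mathbb{Z}_2$-grading of all these algebras, which is trivial for theories on $\Loc$. Throughout, $[\cdot,\cdot]$ is the graded commutator. The theory is \emph{causal} if $[\Ac(\Mb;O),\Ac(\Mb;O')]=0$ for causally disjoint regions $O,O'$.

Until Section~\ref{sec:nogo} we need much less. We fix a functor
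\[
\Gc:\Bkg\longrightarrow\Grp
\]
to the category of groups that obeys the time-slice axiom, and write $\Gc(\Mb;O)$ for the image of $\Gc(O\to\Mb)$. An LCQFT obeying the time-slice axiom provides two examples: the additive group of $\Ac(\Mb)$, and its group of unitaries modulo phases. The first is suited to smeared fields and the second to Weyl operators.

\subsection{The relative Cauchy evolution in a thin slab}\label{sec:slab}

Let $\Sigma$ be a smooth spacelike Cauchy surface of $\Mb$. By \cite[Thm.~1.2]{BS06} we may write $M=\RR\times\Sigma$ and $g=\nu^2dt^2-g_t$, where every level set of $t$ is a spacelike Cauchy surface and $\Sigma=\{t=0\}$. Choose an auxiliary Riemannian metric on $\Sigma$ so small that every causal vector at $|t|\le1$ has speed $|d\xb/dt|<1$. Let $X^r$ denote the open $r$-neighbourhood of $X\subseteq\Sigma$, and $B(x,r)$ the open ball.

Let $0<\varepsilon<1/4$. A perturbation $h=(h_1,h_2)$ of $(g,a)$ is \emph{admissible} if
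\begin{itemize}
\item it has compact support in $\{-2\varepsilon<t<-\varepsilon\}$, and
\item for each $\sigma\in[0,1]$, the tensor $g+\sigma h_1$ is a Lorentzian metric for which $\partial_t$ and $dt$ are timelike and the speed bound holds.
\end{itemize}
The second condition holds for all uniformly small perturbations supported in a given compact set. Admissibility is preserved under multiplication by smooth functions with values in $[0,1]$.

The level sets of $t$ are Cauchy surfaces for the perturbed background $\Mb[h]$. Indeed, $t$ is a temporal function, so $\Mb[h]$ is strongly causal. An inextendible causal curve therefore leaves $\supp h$ permanently in both directions. From then on it is causal for $g$, so $t$ is unbounded along it.

The regions $\{t>-\varepsilon\}$ and $\{t<-2\varepsilon\}$ have Cauchy inclusions $\imath^+,\imath^-$ into $\Mb$ and $\jmath^+,\jmath^-$ into $\Mb[h]$. The relative Cauchy evolution \cite{BFV03,FV12} is the automorphism
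\[
\rce[h]=\Gc(\imath^-)\circ\Gc(\jmath^-)^{-1}\circ\Gc(\jmath^+)\circ\Gc(\imath^+)^{-1}
\]
of $\Gc(\Mb)$. For a nonempty connected open set $U\subseteq\Sigma$, define the regions
\begin{align*}
O_U&=D_\Mb(\{0\}\times U^\varepsilon)\cap\{|t|<\varepsilon\},\\
O_U^-&=D_\Mb(\{-3\varepsilon\}\times U^{5\varepsilon})\cap\{-4\varepsilon<t<-2\varepsilon\},
\end{align*}
where $D$ denotes the Cauchy development. The speed bound and the fact that $\partial_t$ is timelike give
\[
(-\varepsilon,\varepsilon)\times U\subseteq O_U\subseteq(-\varepsilon,\varepsilon)\times U^\varepsilon,
\qquad
O_U^-\subseteq(-4\varepsilon,-2\varepsilon)\times U^{5\varepsilon}.
\]

\begin{lem}\label{lem:local}
For admissible $h$, the automorphism $\rce[h]$ maps $\Gc(\Mb;O_U)$ into $\Gc(\Mb;O_U^-)$. Its restriction to $\Gc(\Mb;O_U)$ depends only on the restriction of $h$ to $\RR\times U^{5\varepsilon}$.
\end{lem}

\begin{proof}
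Consider the region
\[
Q=D_{\Mb[h]}(\{-3\varepsilon\}\times U^{5\varepsilon})\cap\{-4\varepsilon<t<\varepsilon\}
\]
of $\Mb[h]$. It contains $O_U$ by the speed bound. Moreover $Q\cap\{t<-2\varepsilon\}=O_U^-$, and the inclusion $O_U^-\to Q$ is Cauchy. Hence
\begin{align*}
\Gc(\jmath^+)\,\Gc(\imath^+)^{-1}\,\Gc(O_U\to\Mb)&=\Gc(O_U\to\Mb[h])\\
&=\Gc(O_U^-\to\Mb[h])\,\Gc(O_U^-\to Q)^{-1}\,\Gc(O_U\to Q).
\end{align*}
Applying $\Gc(\imath^-)\Gc(\jmath^-)^{-1}$ gives
\begin{equation}\label{eq:local}
\rce[h]\,\Gc(O_U\to\Mb)=\Gc(O_U^-\to\Mb)\,\Gc(O_U^-\to Q)^{-1}\,\Gc(O_U\to Q),
\end{equation}
which proves the first claim.

A causal curve that leaves the cylinder $\RR\times U^{5\varepsilon}$ can be continued along $\pm\partial_t$ outside it. So $Q$ consists of those points of $(-4\varepsilon,\varepsilon)\times U^{5\varepsilon}$ from which every causal curve to $\{t=-3\varepsilon\}$ stays in the cylinder. Thus the background $Q$, and with it the right-hand side of \eqref{eq:local}, is determined by the restriction of $h$ to the cylinder.
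\end{proof}

\subsection{Symmetries are locally relative Cauchy evolutions}

Suppose that $a=0$. A complete Killing field $Z$ and a number $\kappa\in\RR$ define a one-parameter group of automorphisms $\gamma_\tau$ of $\Mb$. It consists of the flow of $Z$, lifted to the spin structure by continuity, and the constant function $\lambda=\kappa\tau$. A finite product of such automorphisms will be called a \emph{continuous symmetry} of $\Mb$.

\begin{lem}\label{lem:twist}
Let $\gamma_\tau$ be as above and let $U^{5\varepsilon}$ be relatively compact. For all sufficiently small $|\tau|$ there is an admissible $h$ such that $\rce[h]=\Gc(\gamma_\tau)$ on $\Gc(\Mb;O_U)$.
\end{lem}

\begin{proof}
Choose $\vartheta\in C_0^\infty(\Sigma)$ equal to $1$ on $U^{5\varepsilon}$, and put $Y=[-4\varepsilon,\varepsilon]\times\supp\vartheta$. Choose $\rho\in C_0^\infty(M)$ equal to $1$ near $Y$, and a smooth function $\chi(t)$ equal to $0$ for $t\le-7\varepsilon/4$ and to $1$ for $t\ge-5\varepsilon/4$.

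Let $\Phi_\tau$ be the flow of $\rho\chi Z$, lifted by continuity, and let $\lambda_\tau=\kappa\tau\rho\chi$. These data form an isomorphism $\Gamma_\tau:\Mb_\tau\to\Mb$, where $\Mb_\tau$ is $M$ with metric $\Phi_\tau^*g$ and one-form $-d\lambda_\tau$. The map $\Gamma_\tau$ is the identity for $t\le-7\varepsilon/4$. For small $|\tau|$, it agrees with $\gamma_\tau$ near $Y\cap\{t\ge-9\varepsilon/8\}$. Consequently
\[
h=\begin{cases}\vartheta\cdot(\Phi_\tau^*g-g,\,-d\lambda_\tau)&\text{for }-2\varepsilon<t<-\varepsilon,\\ 0&\text{otherwise}\end{cases}
\]
is smooth and supported in $[-7\varepsilon/4,-9\varepsilon/8]\times\supp\vartheta$. It tends to zero with all derivatives as $\tau\to0$, so it is admissible for small $|\tau|$.

The backgrounds $\Mb[h]$ and $\Mb_\tau$ agree on $[-4\varepsilon,\varepsilon]\times U^{5\varepsilon}$. Since $\Mb_\tau$ is also a small compactly supported perturbation of $\Mb$, the level sets of $t$ are Cauchy surfaces for it. The description of $Q$ in the previous proof now shows that $Q$ is a region of $\Mb_\tau$ as well. Hence $\Gamma_\tau$ restricts to a morphism $\Gamma:Q\to\Mb$.

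On $O_U^-$ this morphism is the inclusion, so $\Gc(\Gamma)=\Gc(O_U^-\to\Mb)\,\Gc(O_U^-\to Q)^{-1}$. On $O_U$ it agrees with $\gamma_\tau$. By \eqref{eq:local},
\[
\rce[h]\,\Gc(O_U\to\Mb)=\Gc(\Gamma)\,\Gc(O_U\to Q)=\Gc(\gamma_\tau)\,\Gc(O_U\to\Mb).\qedhere
\]
\end{proof}

\section{Some preliminaries on forms and massless fields}\label{sec:prelim}

We write $\Omega_0^k(M)$ for the real $k$-forms of compact support. The following version of the Poincar\'e lemma will be used twice.

\begin{lem}\label{lem:poincare}
Let $B$ be a contractible manifold and $k\ge2$. If $\omega$ is a closed $k$-form on $\RR\times B$ that vanishes for $|t|\ge\delta>0$, then $\omega=d\theta$ for a form $\theta$ that also vanishes for $|t|\ge\delta$.
\end{lem}

\begin{proof}
The form $\theta_0=\int_{-\infty}^t\iota_{\partial_t}\omega\,dt'$ is a primitive of $\omega$ and vanishes for $t\le-\delta$. For $t\ge\delta$ it is the pull-back of a closed $(k-1)$-form on $B$. As $k\ge2$, that form equals $d\mu$ for some $\mu$. Take $\theta=\theta_0-d(\chi\mu)$, where $\chi(t)$ is $0$ for $t\le-\delta$ and $1$ for $t\ge\delta$.
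\end{proof}

\subsection{Massless fields and their closed two-forms}\label{sec:massless}

In the rest of this section, $(t,\xb)=(t,x,y,z)$ are inertial coordinates on Minkowski space. Let $s\ge1$ be an integer or half-integer, and put $N=2s$ and $n=N-2$. The field of helicity $s$ is a symmetric spinor $\psi_{A_1\dots A_N}$, with $A_i\in\{0,1\}$. We write $\psi_j$ for the component with $j$ indices equal to $1$. The massless field equations are
\begin{equation}\label{eq:zrm}
(\partial_t+\partial_z)\psi_j+(\partial_x-i\partial_y)\psi_{j+1}=0,\qquad
(\partial_x+i\partial_y)\psi_j+(\partial_t-\partial_z)\psi_{j+1}=0
\end{equation}
for $0\le j<N$.

A future-pointing null vector $p$ can be written in terms of the Pauli matrices as $p^0+\pb\cdot\boldsymbol{\sigma}=\xi\xi^*$ with $\xi\in\CC^2$. Then $\psi_j=\xi_0^{N-j}\xi_1^j\,e^{-ip\cdot x}$ solves \eqref{eq:zrm}. The functions
\[
D_{jk}(p)=\xi_0^{N-j}\xi_1^j\,\bar\xi_0^{N-k}\bar\xi_1^k
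\]
are restrictions of homogeneous polynomials of degree $N$ in $p$, and as such extend to the past light cone. The graded commutator $[\psi_j(x),\psi_k(x')^*]$ of the free quantum field is \cite{Wei64}
\begin{equation}\label{eq:comm}
E_{jk}(x-x')=\int\frac{d^4p}{(2\pi)^3}\,\delta(p^2)\sgn(p^0)\,D_{jk}(p)\,e^{-ip\cdot(x-x')}.
\end{equation}

To a symmetric spinor $\phi$ of rank two we associate the two-form
\[
\mathbb{F}[\phi]=F_x\,dy\wedge dz+F_y\,dz\wedge dx+F_z\,dx\wedge dy+i(\boldsymbol{F}\cdot d\xb)\wedge dt,
\qquad
\boldsymbol{F}=(\phi_2-\phi_0,\,-i(\phi_0+\phi_2),\,2\phi_1).
\]
This is the usual $SL(2,\CC)$-equivariant identification of such spinors with an eigenspace of the Hodge operator. For $N=2$, the equations \eqref{eq:zrm} read $\operatorname{div}\boldsymbol{F}=0$ and $\partial_t\boldsymbol{F}=-i\operatorname{curl}\boldsymbol{F}$, that is, $d\mathbb{F}[\phi]=0$.

For larger $N$, closed two-forms are obtained by Penrose's spin lowering \cite[\S6.4]{PR86}. First, let $V$ be the space of constant symmetric spinors $v^{C_1\dots C_n}$, and put
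\[
F^v=\mathbb{F}[\phi^v],\qquad \phi^v_{AB}=v^{C_1\dots C_n}\psi_{ABC_1\dots C_n}.
\]
We denote by $v_0$ the spinor with $\phi^{v_0}_j=\psi_j$ for $j=0,1,2$, and abbreviate $F=F^{v_0}$. Second, the Leibniz rule shows that
\[
(L\psi)_j=(z-t)\psi_j+(x-iy)\psi_{j+1},\qquad 0\le j<N,
\]
solves \eqref{eq:zrm} with rank $N-1$ whenever $\psi$ solves it with rank $N$. We put $K=\mathbb{F}[L^n\psi]$.

The smeared forms $F^v(\omega)=\int F^v\wedge\omega$ and $K(\omega)=\int K\wedge\omega$ are smearings of $\psi$ with test functions supported in $\supp\omega$. If \eqref{eq:zrm} holds in the weak sense, they vanish for $\omega\in d\Omega_0^1$.

\subsection{Linked fluxes do not commute}

Let $\ell(\omega,\omega')\in\CC$ be the value of $[F(\omega),K(\omega')^*]$ computed from \eqref{eq:comm}. For $r>0$, consider the squares
\[
S=\{x=0,\ |y|\le r,\ 0\le z\le2r\},\qquad S'=\{y=0,\ |x|\le r,\ |z|\le r\}
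\]
in $\{t=0\}$. Their boundaries are linked and lie at distance $r$ from each other. A \emph{double cone} will mean the Cauchy development of an open ball in $\{t=0\}$. Two double cones are \emph{separated} if the closures of their bases are disjoint. Let $\Uc_S$ be the family of double cones of radius $r/8$ centred on $\partial S$.

\begin{lem}\label{lem:link}
Given neighbourhoods of $S$ and of $\partial S$ in $\RR^4$, there are $\omega,\omega'\in\Omega_0^2(\RR^4)$, with $\supp\omega$ and $\supp d\omega$ in the respective neighbourhoods, such that:
\begin{itemize}
\item[(a)] $\ell(\omega,\omega')\ne0$;
\item[(b)] for each $O\in\Uc_S$ there is a finite decomposition $\omega'=d\theta+\sum_i\omega_i$, where $\theta\in\Omega_0^1(\RR^4)$ and each $\omega_i$ is supported in a double cone separated from $O$.
\end{itemize}
All the supports and double cones involved lie in $\{|t|+|\xb|<4r\}$.
\end{lem}

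\begin{proof}
Let $0<\delta<r/16$. Choose non-negative $b,\varrho\in C_0^\infty((-\delta,\delta))$ of integral $1$, and a smooth real function $u$ supported in $[-r,r]$ and equal to $1$ on $[-r+\delta,r-\delta]$. Put
\begin{align*}
\omega&=\varrho(t)A(\xb)\,dt\wedge dx,& A&=b(x)\,u(y)\,u(z-r),\\
\omega'&=\varrho(t)A'(\xb)\,dt\wedge dy,& A'&=u(x)\,b(y)\,u(z).
\end{align*}
The forms $\omega$, $d\omega$, $\omega'$, $d\omega'$ are supported within Euclidean distance $2\delta$ of $S$, $\partial S$, $S'$, $\partial S'$ respectively. We fix $\delta$ so small that the support conditions hold.

(a) We have $F(\omega)=\int\varrho AF_x\,d^4x$ and $K(\omega')=\int\varrho A'K_y\,d^4x$. After spatial smearing, the commutator is a smooth function of the two times. It therefore suffices to show that its value $\ell_0$ at time zero is nonzero, and then to take $\varrho$ with sufficiently small support. By \eqref{eq:comm},
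\[
[F_x(0,\xb'),K_y(0,\xb)^*]=\int\frac{d^3p}{(2\pi)^3}\,e^{i\pb\cdot(\xb'-\xb)}\,T(\xb,\pb),
\qquad
T(\xb,\pb)=\frac{G(\xb,|\pb|,\pb)-G(\xb,-|\pb|,\pb)}{2|\pb|}.
\]
Here $G(\xb,p)$ is a polynomial, homogeneous of degree $N$ in $p$, which on the future light cone equals
\[
\xi_0^n(\xi_1^2-\xi_0^2)\cdot\overline{(-i)(\xi_0^2+\xi_1^2)\big(z\xi_0+(x-iy)\xi_1\big)^n}.
\]
Thus $T$ is a polynomial too, and $\ell_0=\int A'\,T(\xb,i\nabla)A\,d^3x$, with the derivatives ordered to the right.

Near $\supp A'$ the function $A$ does not depend on $y$, so we only need $T$ at $p_y=0$. There $\xi$ may be taken real, with $\xi_0^2=p^0+p_z$, $\xi_0\xi_1=p_x$ and $\xi_1^2=p^0-p_z$. Hence
\[
G=-4ip_zp^0\big(z(p^0+p_z)+(x+iy)p_x\big)^n,
\]
and by homogeneity this holds on both light cones. It follows that $T=-2ip_zH$ at $p_y=0$, where
\[
H(\xb,p_x,p_z)=\sum_\pm\big(z(p_z\pm|\pb|)+(x+iy)p_x\big)^n
\]
is a homogeneous polynomial of degree $n$ in $(p_x,p_z)$.

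Near $\supp A'$ we have $\partial_zA=b(x)b_1(z)$, where $b_1$ is supported in $[0,\delta]$ and has integral $1$. On the support of $b(x)b_1(z)$ we have $A'=b(y)$. Therefore
\[
\ell_0=2\int b(y)\,H(\xb,i\partial_x,i\partial_z)\big[b(x)b_1(z)\big]\,d^3x.
\]
We integrate by parts $n$ times. Since $H$ has degree at most $n$ in $(x,z)$, only its monomials $x^kz^{n-k}p_x^kp_z^{n-k}$ contribute, each with a factor $(-i)^nk!\,(n-k)!$. The coefficient of this monomial in $H$ is $\binom nk2^{n-k}$ for $k<n$, and $2$ for $k=n$. Thus
\[
\ell_0=2(-i)^nn!\Big(2+\sum_{k<n}2^{n-k}\Big)=(-i)^n\,n!\,2^{n+2}\ne0.
\]

(b) Let $B$ and $B'$ be the open balls of radii $r/2$ and $r/4$ about the centre of $O$. The form $\omega'$ is closed on $\RR\times B$. By Lemma~\ref{lem:poincare} it has a primitive $\theta_1$ there that vanishes for $|t|\ge\delta$. Put $\theta=\zeta\theta_1$, where $\zeta\in C_0^\infty(B)$ equals $1$ on $B'$. Then $\omega'-d\theta$ has compact support in $[-\delta,\delta]\times(\RR^3\setminus B')$. Cover this support by finitely many double cones of radius $r/16$ centred on its projection to $\{t=0\}$. They are separated from $O$, and a partition of unity gives the $\omega_i$.
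\end{proof}

\section{Neutrality of fluxes}\label{sec:flux}

We return to an arbitrary background $\Mb$ and the functor $\Gc$ of Section~\ref{sec:lc}.

\begin{defn}
Let $k\ge2$. A \emph{closed field} on $\Mb$ is a group homomorphism $J:\Omega_0^k(M)\to\Gc(\Mb)$ such that $J(d\theta)=1$ for all $\theta\in\Omega_0^{k-1}(M)$, and $J(\omega)\in\Gc(\Mb;O)$ whenever $\supp\omega$ lies in the region $O$.
\end{defn}

The basic example is a closed local $(4-k)$-form field, or its exponential, smeared with $\omega$. No continuity in $\omega$ is required, and $J$ need not be defined on any other background.

Fix a smooth spacelike Cauchy surface $\Sigma$, a compact connected set $S\subseteq\Sigma$, a compact set $C\subseteq S$ and a family $\Uc$ of regions covering $C$. One may think of $S$ as a surface and of $C$ as its boundary. Let $\Gc(\Mb;\Uc)$ be the subgroup generated by the $\Gc(\Mb;O)$ with $O\in\Uc$, and write
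\[
X\equiv Y\quad\text{if}\quad XY^{-1}\in\Gc(\Mb;\Uc).
\]
This is an equivalence relation on $\Gc(\Mb)$. In the notation of Section~\ref{sec:slab}, compactness allows us to fix $\varepsilon$ so small that
\begin{itemize}
\item[(i)] $S^{20\varepsilon}$ is relatively compact, and $B(x,8\varepsilon)$ is contractible for every $x\in S^{9\varepsilon}$;
\item[(ii)] for every $x\in C^{9\varepsilon}$, the set $(-4\varepsilon,4\varepsilon)\times B(x,13\varepsilon)$ lies in a member of $\Uc$.
\end{itemize}
We call $\omega\in\Omega_0^k(M)$ \emph{adapted} if
\[
\supp\omega\subseteq(-\varepsilon,\varepsilon)\times S^\varepsilon\qquad\text{and}\qquad\supp d\omega\subseteq(-\varepsilon,\varepsilon)\times C^\varepsilon.
\]
Thus $\omega$ is adapted as soon as $\omega$ and $d\omega$ are supported in sufficiently small spacetime neighbourhoods of $S$ and $C$.

\subsection{Fluxes are insensitive to relative Cauchy evolution}

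For $C=\emptyset$ and $\Uc=\emptyset$, the next result says that $J(\omega)$ is fixed when $\omega$ is closed. This is the phenomenon found for the Maxwell field in \cite{FL16}. As we have no field equation on $\Mb[h]$, we instead switch on the perturbation one small ball at a time.

\begin{prop}\label{prop:rce}
If $J$ is a closed field, $\omega$ is adapted and $h$ is admissible, then $\rce[h]J(\omega)\equiv J(\omega)$.
\end{prop}

\begin{proof}
Choose non-negative functions $\chi_j\in C_0^\infty(B(x_j,\varepsilon))$, $j=1,\dots,m$, whose sum is at most $1$ and equals $1$ on the projection of $\supp h$ to $\Sigma$. Put $\beta_j=\rce[(\chi_1+\dots+\chi_j)h]$, so that $\beta_0=\rce[0]=\mathrm{id}$ and $\beta_m=\rce[h]$. For test forms $\eta$ supported in $\{|t|<\varepsilon\}$, define
\[
\Delta_j(\eta)=\beta_j(J(\eta))\,\beta_{j-1}(J(\eta))^{-1}.
\]
It suffices to show that $\Delta_j(\omega)\in\Gc(\Mb;\Uc)$ for every $j$.

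Suppose that $\eta'$ is such a test form and vanishes on $\RR\times B(x_j,7\varepsilon)$. It is a finite sum of forms supported in sets $(-\varepsilon,\varepsilon)\times U$, where $U$ is a ball of radius $\varepsilon$ with centre outside $B(x_j,7\varepsilon)$. As $\chi_j$ vanishes on $U^{5\varepsilon}$, Lemma~\ref{lem:local} shows that $\beta_j$ and $\beta_{j-1}$ agree on $J(\eta')$. Hence $\Delta_j(\eta+\eta')=\Delta_j(\eta)$. In other words, $\Delta_j(\eta)$ depends only on the restriction of $\eta$ to $\RR\times B(x_j,7\varepsilon)$.

If $x_j\notin S^{9\varepsilon}$, this restriction of $\omega$ is zero, so $\Delta_j(\omega)=1$. Otherwise put $B=B(x_j,8\varepsilon)$ and choose $\zeta\in C_0^\infty(B)$ equal to $1$ on $B(x_j,7\varepsilon)$. There are two cases.

If $x_j\in C^{9\varepsilon}$, then $\Delta_j(\omega)=\Delta_j(\zeta\omega)$ and $J(\zeta\omega)\in\Gc(\Mb;O_B)$. By Lemma~\ref{lem:local}, $\Delta_j(\omega)$ belongs to $\Gc(\Mb;O_B^-)$. By (ii), $O_B^-$ lies in a member of $\Uc$.

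If $x_j\notin C^{9\varepsilon}$, then $\omega$ is closed on $\RR\times B$. By (i) and Lemma~\ref{lem:poincare}, it has a primitive $\theta$ there that vanishes for $|t|\ge\delta$, for some $\delta<\varepsilon$. Then $\zeta\theta$ is a test form supported in $\{|t|<\varepsilon\}$, and $\Delta_j(\omega)=\Delta_j(d(\zeta\theta))=1$.
\end{proof}

\subsection{Fluxes are insensitive to continuous symmetries}

The automorphisms of $\Mb$ act on the set of closed fields by $(\gamma J)(\omega)=\Gc(\gamma)J(\gamma^*\omega)$.

\begin{thm}\label{thm:neutral}
Let $\Gc$ obey the time-slice axiom and let $\Mb$ be a background with $a=0$. For every closed field $J$, every continuous symmetry $\gamma$ and every adapted $\omega$,
\[
(\gamma J)(\omega)\equiv J(\omega).
\]
\end{thm}

\begin{proof}
Consider first a one-parameter group $\gamma_\tau$ with Killing field $Z$. For small $|\tau|$ the form $\gamma_\tau^*\omega$ is still adapted. Lemma~\ref{lem:twist} with $U=S^\varepsilon$, followed by Proposition~\ref{prop:rce}, gives
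\[
(\gamma_\tau J)(\omega)=\rce[h]\,J(\gamma_\tau^*\omega)\equiv J(\gamma_\tau^*\omega).
\]
By Cartan's formula,
\[
\gamma_\tau^*\omega-\omega=d\int_0^\tau\gamma_\sigma^*\iota_Z\omega\,d\sigma+\eta,\qquad\eta=\int_0^\tau\gamma_\sigma^*\iota_Zd\omega\,d\sigma.
\]
For small $|\tau|$, the form $\eta$ has compact support in $(-\varepsilon,\varepsilon)\times C^\varepsilon$, which is covered by $\Uc$. A partition of unity shows that $J(\eta)\in\Gc(\Mb;\Uc)$, and so $J(\gamma_\tau^*\omega)\equiv J(\omega)$.

We have proved that $(\gamma_\tau J)(\omega)\equiv J(\omega)$ for $\tau$ in an interval about $0$ that does not depend on $J$. The set of automorphisms $\gamma$ with $(\gamma J)(\omega)\equiv J(\omega)$ for all closed fields $J$ is closed under products, because
\[
(\gamma\gamma'J)(\omega)\equiv(\gamma'J)(\omega)\equiv J(\omega).
\]
It therefore contains $\gamma_\tau$ for all $\tau$, and hence every continuous symmetry.
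\end{proof}

\begin{cor}\label{cor:multiplet}
Let a group of continuous symmetries act irreducibly and non-trivially on a vector space $V$. Let $J_v$, $v\in V$, be closed fields with $J_{v+w}(\omega)=J_v(\omega)J_w(\omega)$ and $\gamma J_v=J_{\gamma v}$. Then $J_v(\omega)\in\Gc(\Mb;\Uc)$ for all $v\in V$ and all adapted $\omega$.
\end{cor}

\begin{proof}
The vectors $v$ with $J_v(\omega)\in\Gc(\Mb;\Uc)$ form an additive subgroup of $V$. By Theorem~\ref{thm:neutral} it contains every $\gamma v-v$. The finite sums of such vectors form a nonzero invariant subspace, which must be $V$.
\end{proof}

\section{Higher helicities are incompatible with local covariance}\label{sec:nogo}

\subsection{Free fields}

Call $\Mb$ an \emph{isotropic diamond} if $M=\{|t|+|\xb|<r_0\}$ with $0<r_0\le\infty$, the metric is a rotation-invariant conformal multiple of the Minkowski metric, and $a=0$. Rotations and constant gauge transformations give an action of $SU(2)\times\RR$ by continuous symmetries. Minkowski space is an example.

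The massless field equations are conformally invariant. The free field on an isotropic diamond is the Minkowski field multiplied by a power of the conformal factor, and we absorb that factor into $\psi$.

\begin{defn}\label{def:contains}
An LCQFT $\Ac$ \emph{contains the free field of helicity $s$ and charge $q\in\RR$} on an isotropic diamond $\Mb$ if there is a linear map $\psi:C_0^\infty(M;\CC^{N+1})\to\Ac(\Mb)$ such that:
\begin{itemize}
\item $\psi(f)\in\Ac(\Mb;O)$ whenever $\supp f$ lies in the region $O$;
\item $\psi$ transforms as a symmetric spinor field under $SU(2)$, and with the factor $e^{iq\lambda}$ under the constant gauge transformation $\lambda$;
\item \eqref{eq:zrm} holds in the weak sense, and $[\psi_j(x),\psi_k(x')^*]=E_{jk}(x-x')1$.
\end{itemize}
For integer $s$ we also allow the field to be given in Weyl form. This means that there are unitaries $W(f)\in\Ac(\Mb)$, formally $\exp i(\psi(f)+\psi(f)^*)$, with the same localisation and covariance. They equal $1$ on the test functions that express \eqref{eq:zrm}, and they obey the Weyl relations corresponding to \eqref{eq:comm} and $[\psi,\psi]=0$.
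\end{defn}

Every point of a Robertson--Walker spacetime is the centre of a region that is an isotropic diamond. If a theory contains a rotation-covariant free field on such a spacetime, then it contains one on the diamond, because its morphisms are injective. The next theorem therefore covers all these spacetimes, de Sitter space among them.

\begin{thm}\label{thm:free}
Suppose that $s>1$, or that $s=1$ and $q\ne0$. Then no causal LCQFT obeying the time-slice axiom contains the free field of helicity $s$ and charge $q$ on any isotropic diamond.
\end{thm}

\begin{proof}
Suppose that $\Ac$ contains this field on $\Mb$. The space $V$ of Section~\ref{sec:massless} carries the irreducible representation of $SU(2)\times\RR$ of spin $s-1$ and charge $q$, which is non-trivial by hypothesis. Take for $\Gc$ the additive group of $\Ac$. Then the $F^v$ are closed fields, linear in $v$, and $\gamma F^v=F^{\gamma v}$.

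Apply Section~\ref{sec:flux} to $\Sigma=\{t=0\}$, the square $S$ with $4r<r_0$, $C=\partial S$ and $\Uc=\Uc_S$. Choose $\omega$ and $\omega'$ by Lemma~\ref{lem:link} so that $\omega$ is adapted. Corollary~\ref{cor:multiplet} gives a finite sum
\[
F(\omega)=\sum_mX_m,\qquad X_m\in\Ac(\Mb;O_m),\quad O_m\in\Uc_S.
\]
Fix $m$. By Lemma~\ref{lem:link}(b) and $K(d\theta)=0$, the element $K(\omega')$ is a sum of elements localised in double cones separated from $O_m$. Causality gives $[X_m,K(\omega')^*]=0$. Summing over $m$ yields $\ell(\omega,\omega')=0$, contrary to Lemma~\ref{lem:link}(a).

In the Weyl case, take for $\Gc$ the unitaries modulo phases. Let $f_{v,\omega}$ and $f'$ be the test functions defined by $F^v(\omega)=\psi(f_{v,\omega})$ and $K(\omega')=\psi(f')$. Corollary~\ref{cor:multiplet} applies to the classes $J_v(\omega)$ of $W(f_{v,\omega})$. It shows that $W(f_{v_0,\omega})$ is a finite product of unitaries localised in members of $\Uc_S$. By Lemma~\ref{lem:link}(b), each factor commutes with $W(cf')$ for every $c\in\CC$. The Weyl relations then give $\exp\big(2i\operatorname{Im}(\bar c\,\ell(\omega,\omega'))\big)=1$ for all $c$, so again $\ell(\omega,\omega')=0$.
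\end{proof}

For integer $s$, the Weyl operators on Fock space generate a Poincar\'e covariant local net of von Neumann algebras on Minkowski space. It has positive energy and the time-slice property, and it also has the split property \cite{LMPR19}.

\begin{cor}\label{cor:net}
For integer $s\ge2$, this net admits no rotation-covariant embedding into the Minkowski net of a causal LCQFT obeying the time-slice axiom.
\end{cor}

\begin{proof}
The images of the Weyl operators would satisfy Definition~\ref{def:contains}, except possibly for covariance under gauge transformations. For $s>1$ the proof of Theorem~\ref{thm:free} works with $SU(2)$ alone, since this group already acts irreducibly and non-trivially on $V$.
\end{proof}

The duality rotations of the Maxwell field multiply $\psi_{AB}$ by a phase. They are automorphisms of the locally covariant Maxwell theory \cite{FL16}. The case $s=1$, $q\ne0$ of the theorem gives the following.

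\begin{cor}\label{cor:duality}
No causal LCQFT on $\Bkg$ obeying the time-slice axiom contains the Maxwell field on Minkowski space in such a way that the constant gauge transformations act as non-trivial duality rotations.
\end{cor}

That duality cannot be gauged was previously shown within Lagrangian and Hamiltonian formulations \cite{BH11,Des11}, and the absence of a Noether current was explained in \cite{BCM22b}.

\subsection{Interacting fields}

Now let $\Mb$ be Minkowski space and let $\Ac$ be a causal LCQFT. Suppose that $\Ac(\Mb)$ has a \emph{vacuum state}. By this we mean a state that is invariant under the universal cover of the restricted Poincar\'e group, and in whose GNS representation the translations are strongly continuous with spectrum in the closed forward cone. We denote the cyclic vector by $\Omega$ and the projection onto the kernel of the mass operator by $P$.

\begin{defn}
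A \emph{field strength of spin $s\ge1$ and charge $q$} is a local, Poincar\'e covariant two-form field $\Rc_{C_1\dots C_n}$ in $\Ac(\Mb)$, of charge $q$ and symmetric in its $n=2s-2$ spinor indices, which obeys the Bianchi identity $d\Rc=0$. We require $\Rc(f)\Omega$ and $\Rc(f)^*\Omega$ to be continuous in the test function $f$.
\end{defn}

For $s=1$, $3/2$ and $2$, the models are the electromagnetic field, the gravitino field strength and a chiral half of the linearised curvature two-form. The counterparts of the inhomogeneous Maxwell equations and of the Einstein equations are not imposed, so arbitrary sources and a continuous mass spectrum are allowed.

Under $SL(2,\CC)$, the field $\Rc$ has one component $\psi$ of type $(s,0)$. We normalise it so that it contributes $F^v$ to $\Rc^v=v^{C_1\dots C_n}\Rc_{C_1\dots C_n}$. For $s=2$ it is the Weyl spinor. The remaining components have types among $(s-1,0)$, $(s-2,0)$ and $(s-1,1)$.

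We isolate the massless part of the vacuum commutator. For homogeneous $X,Y\in\Ac(\Mb)$, put
\[
[X,Y]_0=\langle X^*\Omega,PY\Omega\rangle-(-1)^{|X||Y|}\langle Y^*\Omega,PX\Omega\rangle,
\]
and extend bilinearly. The next lemma is a known consequence of the Jost--Lehmann--Dyson representation, and is used in a similar way in \cite[\S4]{BCRV19}. We include a direct proof that covers the graded case.

\begin{lem}\label{lem:jld}
If $X$ and $Y$ are localised in separated double cones, then $[X,Y]_0=0$.
\end{lem}

\begin{proof}
After a Euclidean motion, $Y$ is localised in the wedge $\mathcal W=\{z>|t|\}$ and $X$ in $-\mathcal W$. Let $Y_b$ be the translate of $Y$ by $b$. Then
\[
\langle\Omega,[X,Y_b]\Omega\rangle=\int e^{ip\cdot b}\,d\mu(p)
\]
for a finite complex measure $\mu$ on $\{p^2\ge0\}$, and $[X,Y]_0=\mu(\{p^2=0\})$. By causality, the Fourier transform of $\mu$ vanishes on the semigroup $\overline{\mathcal W}$.

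Let $\mathfrak M$ be the set of bounded Borel functions on $\{p^2\ge0\}$ whose action by multiplication preserves the class of finite measures with this vanishing property. It is a unital algebra, closed under bounded pointwise limits of sequences. It contains $e^{ip\cdot b}$ for $b\in\overline{\mathcal W}$, and the integrals of these functions against finite measures on $\overline{\mathcal W}$.

Put $p_\pm=p^0\pm p_z$ and let $\delta>0$. Integrating along the two null rays of $\overline{\mathcal W}$ shows that $(\delta-ip_-)^{-1}$ and $(\delta+ip_+)^{-1}$ belong to $\mathfrak M$. Hence so does $1/w$, where $w=(\delta-ip_-)(\delta+ip_+)$. As $\operatorname{Re}w=\delta^2+p_+p_-\ge\delta^2$, the values of $1/w$ lie in the closed disc with diameter $[0,\delta^{-2}]$. On that disc, $\zeta\mapsto\zeta/(1+\zeta)$ is a uniform limit of polynomials. Thus $(1+w)^{-1}\in\mathfrak M$, and letting $\delta\to0$ gives $(1+p_+p_-)^{-1}\in\mathfrak M$.

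The algebra $\mathfrak M$ also contains $e^{i(b_1p_x+b_2p_y)}$ for all real $b_1,b_2$. By the monotone class theorem, it contains every bounded Borel function of $(p_+p_-,p_x,p_y)$, including the indicator function of $\{p^2=0\}$. Evaluating at $b=0$ proves the claim.
\end{proof}

The second lemma is a form of Weinberg's relation between the type of a field and the helicity that it creates \cite{Wei64}.

\begin{lem}\label{lem:helicity}
There is a constant $c\ge0$ with $[\psi_j(x),\psi_k(x')^*]_0=c\,E_{jk}(x-x')$, and $[\phi(x),\psi_k(x')^*]_0=0$ for every other irreducible component $\phi$ of $\Rc$. The vectors $P\psi(f)\Omega$ and $P\psi(f)^*\Omega$ vanish on the test functions that express \eqref{eq:zrm}. If $c=0$, they vanish for all $f$.
\end{lem}

\begin{proof}
By the Bochner--Schwartz theorem, $\langle\Rc(x)^*\Omega,P\Rc(x')^*\Omega\rangle$ is the Fourier transform of a positive matrix-valued measure on the forward light cone. This measure is Lorentz covariant. Away from $p=0$, it therefore has a covariant density $H(p)\ge0$ with respect to $d\mu_0=d^3p/((2\pi)^32|\pb|)$.

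If a unipotent matrix $u$ satisfies $uHu^*=H$, then it preserves the range of $H$ and is unitary for an inner product on that range. So it is the identity there. Apply this to the unipotent subgroup of $SL(2,\CC)$ that fixes the spinor $\xi$ of $p$. It follows that the range of $H(p)$ lies in the span of the vectors $\xi^{\otimes2A}\otimes\bar\xi^{\otimes2B}$, one for each component of type $(A,B)$.

A rotation about $\pb$ that sends $\xi$ to $e^{i\alpha}\xi$ multiplies these vectors by $e^{2i(A-B)\alpha}$. Only $\psi$ has $A-B=s$, so the entries of $H(p)$ between $\psi$ and the other components vanish. The block belonging to $\psi$ is $c_1D_{jk}(p)$, where $c_1\ge0$ is constant by covariance. The range of an atom at $p=0$ is fixed by all unipotent elements, hence by $SL(2,\CC)$, and so does not involve $\psi$.

The same argument applies to the opposite order of the fields, with a constant $c_2\ge0$. Thus $[\phi,\psi^*]_0=0$ and
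\[
[\psi_j(x),\psi_k(x')^*]_0=\int d\mu_0(p)\,D_{jk}(p)\Big(c_1e^{-ip\cdot(x-x')}-(-1)^Nc_2e^{ip\cdot(x-x')}\Big).
\]
This is $c_2E_{jk}(x-x')$ plus $c_1-c_2$ times the free two-point function. The latter is analytic and not identically zero at spacelike separation, so Lemma~\ref{lem:jld} forces $c_1=c_2=:c$. Finally, the squared norms of $P\psi(f)\Omega$ and $P\psi(f)^*\Omega$ are $c$ times their values for the free field, which gives the remaining claims.
\end{proof}

\begin{thm}\label{thm:int}
Let $\Ac$ be a causal LCQFT obeying the time-slice axiom, with a vacuum state on Minkowski space. Let $\Rc$ be a field strength of spin $s$ and charge $q$, where $s>1$, or $s=1$ and $q\ne0$. Then
\[
P\psi(f)\Omega=P\psi(f)^*\Omega=0\qquad\text{for all }f.
\]
Consequently, $\Rc$ and $\Rc^*$ create no massless particles of helicity $\pm s$ from the vacuum.
\end{thm}

\begin{proof}
The $\Rc^v$ are closed fields for the additive group of $\Ac$, and $\gamma\Rc^v=\Rc^{\gamma v}$ for $\gamma\in SU(2)\times\RR$. Choose $\omega$ and $\omega'$ as in the proof of Theorem~\ref{thm:free}. By Corollary~\ref{cor:multiplet}, $\Rc^{v_0}(\omega)=\sum_mX_m$ with $X_m$ localised in some $O_m\in\Uc_S$.

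Define $K$ in terms of $\psi$ as in Section~\ref{sec:massless}. It need not be closed, but Lemma~\ref{lem:helicity} gives $PK(d\theta)\Omega=PK(d\theta)^*\Omega=0$. Hence $[X_m,K(d\theta)^*]_0=0$ for every test form $\theta$. Lemmas~\ref{lem:link}(b) and~\ref{lem:jld} now show that $[X_m,K(\omega')^*]_0=0$. Using Lemma~\ref{lem:helicity} again,
\[
0=[\Rc^{v_0}(\omega),K(\omega')^*]_0=[F(\omega),K(\omega')^*]_0=c\,\ell(\omega,\omega').
\]
By Lemma~\ref{lem:link}(a), $c=0$.

A component of type $(A,B)$ and its adjoint create only the helicities $\pm(A-B)$. For $s>1$, the only component with $|A-B|=s$ is $\psi$. For $s=1$ there is also the component of type $(0,1)$, which is dealt with by applying the result to $\Rc^*$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Summary}

In a locally covariant theory with the time-slice property, a continuous symmetry of the background can change a flux only by observables localised along the boundary of its surface. The fluxes of a massless field of helicity $s>1$ violate this rule, and so do those of a charged field of helicity one. These fields therefore cannot be part of any causal theory of this kind. The von Neumann nets of integer helicity $s\ge2$ show that the Haag--Kastler axioms, even with the time-slice and split properties, do not guarantee a locally covariant extension.

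Both bounds are sharp. The reduced Maxwell theory of \cite{FL16} is causal, obeys the time-slice axiom and contains the free field with $s=1$ and $q=0$. Charged massless fields of helicity $1/2$ exist on all backgrounds \cite{Zah14}, as do charged scalar fields.

\subsection{The r\^ole of the hypotheses}

Theorem~\ref{thm:neutral} uses only functoriality and the time-slice axiom, and its proof does not depend on the dimension of spacetime. It also applies to theories with non-injective morphisms, such as the universal Maxwell theory of \cite{FL16}. The condition $k\ge2$ enters through Lemma~\ref{lem:poincare}. It cannot be dropped: $k=1$ corresponds to ordinary conserved currents, and the momentum of a free scalar field in a ball is not invariant under rotations modulo boundary terms.

In Section~\ref{sec:nogo}, causality is used only on the unperturbed background. The perturbations of Lemma~\ref{lem:twist} can be taken arbitrarily small in the $C^\infty$ topology. Since $r$ is arbitrary, they can also be supported in any given neighbourhood of the origin. The obstruction is thus present for arbitrarily weak and well-localised gravitational fields. These perturbations do not solve the vacuum Einstein equations in general, which is why there is no conflict with the constructions of \cite{FH13,HS13}.

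\subsection{Relation to the Weinberg--Witten theorem}

For free fields, Theorem~\ref{thm:free} replaces the stress-energy tensor and the current of \cite{WW80} by the mere existence of the theory on perturbed backgrounds. For interacting theories, Theorem~\ref{thm:int} does the same under one further hypothesis, namely that the particle is created by a local field strength with a Bianchi identity. We have not shown that this hypothesis can be removed. Without it the theory may have no exact Gauss law, and our method does not apply.

\end{document}
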